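\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathsf{e}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calk}{\mathcal{K}}

\title{\Large\bf The Critical Noise Intensity for Random Attractors\\
of Wave Equations without Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the non-autonomous damped wave equation on $\R^n$, $n\le3$, with linear multiplicative white noise and a continuous superlinear nonlinearity that need not be Lipschitz. A pullback random attractor was known to exist for small noise and, when $n=3$, for at most cubic growth. We prove that it exists if and only if the noise intensity is below an explicit number, which depends only on the damping and the mass. For $n=3$ the result covers all subquintic nonlinearities and those that are asymptotically a continuous multiple of $u^5$. Beyond quintic growth the equation defines no cocycle on $H^1\times L^2$. The proof also gives unconditional uniqueness of finite energy weak solutions of the defocusing quintic wave equation on $\R^3$.
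\end{abstract}

\section{Introduction}

The subject of this paper is the long time behavior of the stochastic wave equation on $\R^n$, $1\le n\le 3$,
\be\label{eq}
u_{tt}+\alpha u_t-\Delta u+\lambda u+f(x,u)=g(t,x)+\eps u\circ\frac{dw}{dt},\qquad t>\tau,
\ee
with initial values
\be\label{ic}
(u,u_t)|_{t=\tau}\in X:=H^1(\R^n)\times L^2(\R^n).
\ee
Here $\alpha,\lambda,\eps>0$, $g\in L^2_{loc}(\R,L^2(\R^n))$, $w$ is a two-sided real Wiener process, and $f$ is a continuous dissipative function growing like $|u|^\gamma$. No Lipschitz condition is imposed on $f$, so the dynamical system generated by \eqref{eq} is multivalued.

Wang \cite[Theorem 5.4]{W} constructed a measurable pullback attractor for this system under two restrictions: $\eps$ is below a small constant depending on $\alpha$, $\lambda$ and $f$, and $\gamma\le3$ when $n=3$. We replace the first by a necessary and sufficient condition and raise the exponent in the second to $5$. Let $\eps_*=\eps_*(\alpha,\lambda)$ be the unique positive root of
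\be\label{star}
\int_0^\infty \frac{s-\alpha}{\sqrt s}\,\exp\Big(-\frac{s^3+(12\lambda-3\alpha^2)s}{6\eps^2}\Big)\,ds=0 .
\ee
It satisfies $\eps_*^2>4\alpha\lambda$. Our main result, Theorem \ref{main}, shows that for $\gamma>1$, and for forces growing subexponentially in the past,
\[
\text{\it the pullback random attractor exists if and only if }\ \eps<\eps_* .
\]
When $n=3$ and $\gamma<5$, nothing is required of $f$ beyond the structural conditions of \cite{W}. At $\gamma=5$ we need the additional condition \eqref{f4}, and we do not know whether it can be removed. For $\gamma>5$ some initial values in $X$ admit no solution (Lemma \ref{super}).

At $\eps=\eps_*$ the oscillator $\ddot q+\alpha\dot q+\lambda q=\eps q\dot w$ loses its almost sure stability. A widely spread solution of small amplitude follows this oscillator, which explains why $\eps<\eps_*$ is necessary. Sufficiency is harder. Superlinearity controls large solutions and linearization controls small ones, but at intermediate amplitudes neither applies. We use the fact that the noise is occasionally almost silent for a long time. During such a period the damping makes the solution small wherever the forcing is negligible, and with positive probability it never recovers. Intermediate amplitudes therefore occupy a vanishing fraction of time. Finite speed of propagation turns this into a local energy estimate, which gives both an absorbing set and uniform tail bounds. The idea of combining occasional contraction with local stability comes from the theory of synchronization by noise \cite{FGS}. Compactness is then obtained by Ball's energy method \cite{Ball}, as in \cite{W}.

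The second difficulty is that for $n=3$ and $\gamma>3$ a weak solution is not known a priori to satisfy the energy equation, and a merely continuous $f$ rules out arguments based on uniqueness. We prove that every weak solution has finite Strichartz norm. The key step, Lemma \ref{key}, uses Strichartz estimates on frequency dependent time intervals, a device familiar from \cite{BGT,KT}. Its smallness hypothesis is removed by the energy defect argument of Chen, Holmer and Shen \cite{CHS} for the Schr\"odinger equation. As a by-product, weak solutions of $u_{tt}-\Delta u+u^5=0$ in $L^\infty(H^1\times L^2)$ are unique in dimension three (Corollary \ref{uu}). Such uniqueness was known for subquintic powers \cite{GV}, for critical powers in higher dimensions \cite{Pl}, and under an energy inequality \cite{St}. The three-dimensional quintic case is listed as open in \cite{LMS}.

Random attractors go back to \cite{CF}, and their multivalued theory is developed in \cite{CGSV,W}. Equation \eqref{eq} with smooth $f$ and small $\eps$ was studied in \cite{W14}. For deterministic equations with smooth supercubic nonlinearities we refer to \cite{Fe,KSZ,LMS,MSSZ,SZ}. Supercubic equations with additive noise and with colored noise are considered in \cite{LY} and \cite{W22}, respectively. We know of no earlier result for \eqref{eq} on $\R^n$ that identifies the admissible range of $\eps$.

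Section 2 studies the oscillator and a scalar random recursion. In Section 3 we prove the regularity of weak solutions and define the cocycle. Section 4 contains the uniform estimates and the asymptotic compactness, and Section 5 the main theorem.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^n)$, and $B(x,\varrho)$ for a ball in $\R^n$. For $D\subset X$ we put $\|D\|=\sup_{\zeta\in D}\|\zeta\|_X$. Results of \cite{W} are numbered as in its arXiv version.

\section{Lyapunov exponents and random recursions}

Let $\Omega=\{\omega\in C(\R,\R):\omega(0)=0\}$ carry the compact-open topology, its Borel $\sigma$-algebra $\mathcal F$, the Wiener measure $P$ and the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Each $\theta_T$ with $T\ne0$ is ergodic. For $\kappa>0$ the stationary Ornstein--Uhlenbeck process
\be\label{ou}
y(t)=\omega(t)-\kappa\int_{-\infty}^te^{-\kappa(t-r)}\omega(r)\,dr
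\ee
is defined on the invariant set where $\omega(t)/t\to0$ as $|t|\to\infty$. It satisfies $dy+\kappa y\,dt=d\omega$ and has variance $1/(2\kappa)$.

For $\nu>0$ let $M_\nu(t,\omega)$ be the fundamental matrix, in the variables $(q,\dot q)$, of
\be\label{osc}
\ddot q+\alpha\dot q+\nu q=\eps q\dot w .
\ee
It is defined for every path through the substitution $\dot q\mapsto\dot q-\eps\omega q$. Its top Lyapunov exponent is $\Lambda(\nu,\eps)=\lim_{t\to\infty}t^{-1}\E\log\|M_\nu(t,\cdot)\|$. The following formula is classical; see \cite{FL,IL,MM}. We recall its derivation to fix the normalization.

\begin{lem}\label{formula}
Put $E=\nu-\alpha^2/4$, $b=2/\eps^2$ and $V(s)=s^3/12+Es$. Let $m_k$ be the $k$-th moment of the probability measure on $(0,\infty)$ with density proportional to $s^{-1/2}e^{-bV(s)}$. Then $\Lambda(\nu,\eps)=(m_1-\alpha)/2$.
\end{lem}

\begin{proof}
The function $\psi=e^{\alpha t/2}q$ solves $\ddot\psi+E\psi=\eps\psi\dot w$. Hence $\zeta=\dot\psi/\psi$ is a hypoelliptic diffusion on the projective line with generator $L=b^{-1}\partial_\zeta^2-(\zeta^2+E)\partial_\zeta$. Its stationary density is proportional to
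\[
\pi(\zeta)=\int_0^\infty e^{-bs(\zeta-s/2)^2-bV(s)}\,ds,
\]
because $b^{-1}\pi'+(\zeta^2+E)\pi$ is constant. With $h=\frac12\log(1+\zeta^2)$, the Furstenberg--Khasminskii formula \cite[Section 6.2]{Ar} reads $\Lambda+\alpha/2=\int(\zeta+Lh)\pi/\int\pi$. Since $h$ is even, integration by parts gives $\int_{-R}^R(Lh)\pi\to0$ as $R\to\infty$. Carrying out the Gaussian integrals in $\zeta$ first, we get $\lim_{R\to\infty}\int_{-R}^R\zeta\pi/\int\pi=m_1/2$.
\end{proof}

\begin{lem}\label{threshold}
The exponent $\Lambda(\nu,\eps)$ is decreasing in $\nu$. Equation \eqref{star} has exactly one positive root $\eps_*$, and $\Lambda(\lambda,\eps)$ has the sign of $\eps-\eps_*$. Moreover $\eps_*^2>4\alpha\lambda$, and $2\Lambda(\lambda,\eps)\to\sqrt{(\alpha^2-4\lambda)_+}-\alpha$ as $\eps\to0$.
\end{lem}

\begin{proof}
We have $\partial_Em_1=-b(m_2-m_1^2)<0$. Now let $\nu=\lambda$, so that \eqref{star} means $m_1=\alpha$. As $b\to\infty$, $m_1$ tends to the minimum point $\sqrt{(\alpha^2-4\lambda)_+}<\alpha$ of $V$. As $b\to0$, scaling shows that $m_1\to\infty$. It remains to check that $\partial_bm_1<0$ whenever $m_1=\alpha$.

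Integrating the derivatives of $s^{1/2}e^{-bV}$ and $s^{3/2}e^{-bV}$ gives
\be\label{mom}
\frac{m_3}4+Em_1=\frac1{2b},\qquad \frac{m_4}4+Em_2=\frac{3m_1}{2b}.
\ee
Therefore
\[
-3\,\partial_bm_1=\frac{m_4-m_1m_3}4+3E(m_2-m_1^2)=\frac{m_1m_3}2+2Em_2 .
\]
Since $m_3\ge m_1m_2$, at $m_1=\alpha$ the right side is at least $(\alpha^2/2+2E)m_2=2\lambda m_2>0$. Finally, \eqref{mom} and Jensen's inequality give $\eps_*^2=m_3-\alpha^3+4\alpha\lambda>4\alpha\lambda$.
\end{proof}

The next lemma shows that a failure of contraction in a bounded range of amplitudes does not affect the rate of decay. For a fixed $T>0$ and a random variable $Z$ we write $Z_k=Z\circ\theta_{kT}$.

\begin{lem}\label{rec}
Let $T,\nu_0>0$ and $0<R_1<R_2$. Let $\sA,\sD>0$ be measurable functions of $y|_{[0,T]}$ with integrable logarithms. Suppose that $\E\log\sA=-\rho<0$, and that $\sD\le1/2$ whenever $\sup_{[0,T]}|y|\le\nu_0$. Then for almost every $\omega$ and every $\eta>0$ there is $C$ with the following property. If $j\le l\le0$ and $h_j,\dots,h_l\ge0$ satisfy, for $j\le k<l$,
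\be\label{hom}
h_{k+1}\le\sD_kh_k,\qquad\text{and}\qquad h_{k+1}\le\sA_kh_k\ \text{ if }h_k\notin[R_1,R_2],
\ee
then $h_l\le Ce^{\eta|j|}e^{-\rho(l-j)}h_j$.
\end{lem}

\begin{proof}
By the ergodic theorem, for integrable $Z$ we have almost surely
\be\label{birk}
\max_{j\le i\le k\le0}\Big|\sum_{i\le m<k}Z_m-(k-i)\E Z\Big|=o(|j|),\qquad j\to-\infty .
\ee
The ergodic theorem also shows that
\[
U_k=\sup_{i<k}\ \sD_i\prod_{i<m<k}\sA_m,\qquad V_k=\sup_{i\ge k}\prod_{k\le m<i}\sA_m
\]
are almost surely finite. Choose $M$ so that $\{U_0\le M,\ |y(0)|<\nu_0\}$ and $\{V_0\le M,\ |y(0)|<\nu_0\}$ both have positive probability. Then choose an integer $L\ge1$ with $2^{-L}R_2M^2<R_1$. Call $k$ \emph{good} if
\[
U_k\le M,\qquad |y|<\nu_0\ \text{ on }[kT,(k+L)T],\qquad V_{k+L}\le M .
\]
These three conditions involve $y$ before, during and after the interval $[kT,(k+L)T]$, respectively. The process $y$ is Markov, and when killed on leaving $(-\nu_0,\nu_0)$ it has a strictly positive transition density. Hence $0$ is good with positive probability. By \eqref{birk}, every subinterval of $[j,0]$ without good indices has length $o(|j|)$.

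Call $i$ a \emph{visit} if $h_i\in[R_1,R_2]$. Suppose that $k$ is good, $k+L\le l$, and there is a visit before $k$. Applying \eqref{hom} from the last such visit gives $h_k\le R_2U_k\le R_2M$. Thus $h_{k+L}\le2^{-L}R_2M<R_1/M$. As $V_{k+L}\le M$, induction gives $h_i<R_1$ for all $i\ge k+L$.

It follows that all visits lie in an interval $I\subset[j,0]$ whose length is $o(|j|)$, uniformly over all sequences satisfying \eqref{hom}. Consequently
\[
h_l\le h_j\exp\Big(\sum_{j\le k<l}\log\sA_k+\sum_{k\in I,\ k<l}|\log(\sD_k/\sA_k)|\Big),
\]
and by \eqref{birk} the exponent is at most $-\rho(l-j)+o(|j|)$.
\end{proof}

\section{Multivalued cocycles for wave equations of quintic growth}

Let $f:\R^n\times\R\to\R$ be continuous and put $F(x,s)=\int_0^sf(x,r)\,dr$. As in \cite{W}, we assume
\begin{align}
|f(x,s)|&\le c_1|s|^\gamma+\phi_1(x), &&\phi_1\in L^2(\R^n),\label{f1}\\
f(x,s)s-c_2F(x,s)&\ge\phi_2(x), &&\phi_2\in L^1(\R^n),\label{f2}\\
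F(x,s)&\ge c_3|s|^{\gamma+1}-\phi_3(x), &&\phi_3\in L^1(\R^n),\label{f3}
\end{align}
with $c_1,c_2,c_3>0$. We take $1<\gamma<\infty$ if $n\le2$, and $1<\gamma\le5$ if $n=3$. If $n=3$ we also assume that for each $x_0$ there is $\mu=\mu(x_0)\ge0$ such that, for every $\eta>0$,
\be\label{f4}
|f(x,s)-\mu s^5|\le\eta|s|^5+C_\eta(|s|+\phi_1(x))
\ee
for all $s$ and all $x$ in a neighborhood of $x_0$. The neighborhood and $C_\eta$ may depend on $x_0$ and $\eta$. \emph{If $\gamma<5$, then \eqref{f4} follows from \eqref{f1}, with $\mu=0$.} If $\gamma=5$, it holds when $f$ is a continuous multiple $\mu(x)s^5$ of $s^5$ plus a term of lower growth. These assumptions are in force everywhere except in Lemma \ref{super}.

Fix $\delta\in(0,\alpha)$ with $\ell:=\lambda+\delta^2-\alpha\delta>0$. Let $y$ be either the process \eqref{ou} or the path $\omega$ itself, and set $\kappa=0$ in the second case. Put
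\[
a=\eps y-\delta,\qquad p=\eps(\alpha-2\delta-\kappa)y+\eps^2y^2,\qquad v=u_t-au .
\]
Then \eqref{eq} becomes
\be\label{sys}
u_t=v+au,\qquad v_t=\Delta u-(\alpha+a)v-(\ell+p)u-f(x,u)+g .
\ee
A \emph{solution} on a compact interval $J$ is a weakly continuous map $\xi=(u,v):J\to X$ with $f(x,u)\in L^1_{loc}$ that satisfies \eqref{sys} in distributions. We then call $(u,u_t)$ a solution of \eqref{eq} along $\omega$. This notion does not depend on the choice of $y$, since different choices differ by a $C^1$ function. We call a solution \emph{regular} if $f(x,u)\in L^1(J;L^2)$. By linear theory, regular solutions belong to $C(J;X)$. If $n\le2$, all solutions are regular by the Sobolev embedding.

Let $\phi=\phi_1^2+|\phi_2|+2|\phi_3|$ and
\[
\en=v^2+|\nabla u|^2+\ell u^2+2F(x,u)+2\phi,\qquad \cale(\xi)=\int_{\R^n}\en\,dx .
\]
By \eqref{f1} and \eqref{f3}, $F+\phi\ge0$, and $\en$ is comparable to $v^2+|\nabla u|^2+u^2+|u|^{\gamma+1}+\phi$. The functional $\cale$ is continuous on $X$ and at most $C(1+\|\xi\|_X^{\gamma+1})$. If $\xi_j\rightharpoonup\xi$ in $X$, Fatou's lemma applied to $F+\phi$ gives
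\be\label{defect}
\limsup\|\xi_j-\xi\|_X^2\le C\big(\limsup\cale(\xi_j)-\cale(\xi)\big).
\ee
Regular solutions satisfy
\be\label{id}
\partial_t\en-2\operatorname{div}(v\nabla u)=-2(\alpha+a)v^2+2a(|\nabla u|^2+\ell u^2+fu)-2puv+2gv .
\ee
For the quadratic part of $\en$ this follows by mollifying \eqref{sys} in $x$. For $F$ it follows from the chain rule in $t$, since $f(x,u)u_t$ is integrable on $J\times\R^n$.

We next show that all solutions are regular when $n=3$. Let $\mathbb A(u,v)=(v,\Delta u)$ and $Y=L^5(J;L^{10}(\R^3))$. If $|J|\le1$, $t_0\in J$ and $\xi'=\mathbb A\xi+H$, the Strichartz estimates \cite{GV95} give
\be\label{str}
\sup_J\|\xi\|_X+\|u\|_Y\le C\big(\|\xi(t_0)\|_X+\|H\|_{L^1(J;X)}\big).
\ee
If in addition $\xi$ has frequencies comparable to $K\ge1$, then $K^{3/10}\|u\|_{L^5(J;L^5)}$ obeys the same bound. In particular, a solution of \eqref{sys} is regular if and only if $u\in Y$.

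Let $P_M$ be the Fourier multiplier $\chi(|k|/M)$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The parameters $M$ and $K$ in the next lemma are powers of $2$.

\begin{lem}\label{key}
Let $n=3$. For every $c>0$ there is $r_0\in(0,1)$ with the following property. Let $|J|\le1$, and let $\xi=(u,v):J\to X$ be a weakly continuous solution of
\[
\xi'=\mathbb A\xi+H+(0,N),\qquad H\in L^1(J;X),\qquad |N|\le c|u|^5 .
\]
If $\sup_J\|(I-P_{M_0})\xi\|_X\le r_0$ for some $M_0\ge1$, then $N\in L^1(J;L^2)$.
\end{lem}

\begin{proof}
For $M\ge M_0$ put $b_M=1+\|H\|_{L^1X}+\|P_MN\|_{L^1L^2}$. Since $N\in L^\infty L^{6/5}$, Bernstein's inequality gives $b_M=O(M)$. So for every $\nu>0$,
\[
B_\nu:=\sup_{M\ge M_0}\frac{b_M}{1+\nu M}<\infty .
\]

Let $M\ge M'\ge M_0$. The function $(P_M-P_{M'})\xi$ is bounded by $r_0$ in $X$ at all times, and it solves the linear wave system with a force of $L^1X$ norm at most $b_M-1$. Divide $J$ into at most $b_M/r_0$ intervals on each of which this force has norm at most $r_0$. Apply the Strichartz estimates on each interval and add the fifth powers. This gives, for $M\ge M_0$ and $K\ge2M_0$,
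\be\label{lin}
\|(P_M-P_{M_0})u\|_Y^5\le Cr_0^4b_M,\qquad
\|(P_K-P_{K/2})u\|_{L^5L^5}^5\le Cr_0^4K^{-3/2}b_K .
\ee
The point is that both bounds are linear in $b$.

For $K>M$ we have $b_K\le B_\nu(1+\nu M)K/M$. Since $\sum_{K>M}(K/M)^{-1/10}\le C$, the second bound in \eqref{lin} yields
\be\label{high}
\|(I-P_M)u\|_{L^5L^5}^5\le Cr_0^4M^{-3/2}B_\nu(1+\nu M).
\ee
Write $N=N_1+N_2$ with $|N_1|\le16c|P_Mu|^5$ and $|N_2|\le16c|(I-P_M)u|^5$. The operator $P_M$ has norm at most $1$ on $L^2$ and at most $CM^{3/2}$ from $L^1$ to $L^2$. Hence
\[
\|P_MN\|_{L^1L^2}\le Cc\big(\|P_Mu\|_Y^5+M^{3/2}\|(I-P_M)u\|_{L^5L^5}^5\big).
\]
Also $P_{M_0}u\in Y$ by Bernstein's inequality. So \eqref{lin} and \eqref{high} give
\[
b_M\le C'+Ccr_0^4B_\nu(1+\nu M),
\]
where $C$ is an absolute constant and $C'$ is independent of $M$ and $\nu$. If $Ccr_0^4\le1/2$, then $B_\nu\le2C'$. Let $\nu\to0$ and then $M\to\infty$.
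\end{proof}

\begin{lem}\label{noblow}
Let $n=3$. If a solution on $[s,t]$ is regular on $[s,t']$ for all $t'<t$, then it is regular on $[s,t]$. The same is true with time reversed.
\end{lem}

\begin{proof}
Assume $t-s\le1$ and $\|\xi\|_X\le R$. Write \eqref{sys} as $\xi'=\mathbb A\xi+H_0-(0,f(x,u))$ with $H_0\in L^1X$. This form is preserved by time reversal. It suffices to show that $u\in Y$ near time $t$.

Consider first the region $\calc=\{(r,x):s\le r<t,\ |x|>K+r-s\}$. Let $\chi_K$ be a cutoff with bounded gradient that equals $1$ for $|x|\ge K$ and $0$ for $|x|\le K-1$. By finite speed of propagation, $\xi$ agrees in $\calc$ with the solution of the linear wave system with initial value $\chi_K\xi(s)$ and force $\chi_KH_0-(0,1_\calc f(x,u))$. Now $|f|\le C(|u|^5+|u|+\phi_1)$. So by \eqref{str} and dominated convergence, on $[s,t']$ we have
\[
\|1_\calc u\|_Y\le o(1)+C\|1_\calc u\|_Y^5\qquad(K\to\infty),
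\]
uniformly in $t'<t$. A continuity argument gives $1_\calc u\in Y$ on $[s,t]$ for large $K$.

Next fix $x_0$ and let $\mu=\mu(x_0)$. By \cite{SS,BG}, the equation $U_{tt}-\Delta U+\mu U^5=0$ with data of norm at most $R$ has a global solution whose $L^5(\R;L^{10})$ norm is bounded in terms of $\mu$ and $R$. Split time into boundedly many intervals on which this norm is small, and apply \eqref{str} and the contraction principle to the difference from $U$. This gives $\eta_0,Q>0$, depending only on $\mu$ and $R$, such that on any interval of length at most $1$ the problem
\be\label{pert}
\zeta'=\mathbb A\zeta-(0,\mu\zeta_1^5)+H,\qquad \|H\|_{L^1X}\le\eta_0,
\ee
with data of norm at most $R$, has a solution $\zeta=(\zeta_1,\zeta_2)$ with $\|\zeta_1\|_Y\le Q$.

Choose $\eta$ with $\eta(Q+1)^5\le\eta_0/2$. Let $\calc=\{(r,x):s'\le r<t,\ |x-x_0|<\varrho+t-r\}$, where $\varrho$ and $t-s'$ are so small that \eqref{f4} holds in $\calc$ and
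\[
\int_{s'}^t\big(\|H_0\|_X+C_\eta(\|u\|+\|\phi_1\|)\big)\,dr\le\eta_0/2 .
\]
Suppose that $\|1_\calc u\|_Y\le Q+1$ on $[s',t']$. Then $H=H_0+(0,1_\calc(\mu u^5-f))$ is admissible in \eqref{pert} on that interval. The solution with $\zeta(s')=\xi(s')$ agrees with $\xi$ in $\calc$, by finite speed of propagation and \eqref{str} applied to the difference on short intervals. Thus $\|1_\calc u\|_Y\le Q$ on $[s',t']$. By continuity this holds for all $t'<t$.

Finitely many of these cones and the exterior region cover $[t'',t)\times\R^3$ for some $t''<t$.
\end{proof}

\begin{lem}\label{reg}
Every solution is regular.
\end{lem}

\begin{proof}
Let $n=3$; we follow the energy defect argument of \cite{CHS}. Since $|f|\le c(|u|^5+|u|+\phi_1)$, the system has the form required in Lemma \ref{key}. Write $\cale(t)=\cale(\xi(t))$. By \eqref{defect} there is $d>0$ such that
\be\label{near}
\cale(t_0)\ge\sup_J\cale-2d
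\ee
implies $\|\xi(t)-\xi(t_0)\|_X\le r_0/2$ for $t\in J$ near $t_0$. Choosing $M_0$ with $\|(I-P_{M_0})\xi(t_0)\|_X\le r_0/2$, we see that \eqref{near} implies regularity in a neighborhood of $t_0$ in $J$.

The solution is bounded in $X$. By \eqref{id} and a subdivision of $J$, we may therefore assume that $\cale$ oscillates by at most $d$ on every subinterval where $\xi$ is regular. Choose $t_0$ with $\cale(t_0)\ge\sup_J\cale-d$. Let $J_0$ be the closure of the union of the intervals containing $t_0$ on which $\xi$ is regular. By Lemma \ref{noblow}, $\xi$ is regular on $J_0$. So both endpoints of $J_0$ satisfy \eqref{near}, which forces $J_0=J$.
\end{proof}

\begin{cor}\label{uu}
Let $(u,u_t)\in L^\infty(J;H^1(\R^3)\times L^2(\R^3))$ satisfy $u_{tt}-\Delta u+u^5=0$ in distributions on a compact interval $J$. Then $u\in L^5(J;L^{10})$, and $u$ is determined by its Cauchy data at any one time.
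\end{cor}

\begin{proof}
The pair $(u,u_t)$ has a weakly continuous representative. The proofs of Lemmas \ref{noblow} and \ref{reg} apply to \eqref{sys} with any real $\alpha$, any $\ell>0$ and any continuous $a,p$. Take $\alpha=a=g=0$, $\ell=1$, $p=-1$ and $f=u^5$. Uniqueness in $L^5L^{10}$ follows from \eqref{str}.
\end{proof}

We return to \eqref{eq} and derive the basic energy inequalities. Put
\[
\sigma_0=\min\{2\delta,\ 2(\alpha-\delta),\ c_2\delta\},\qquad \beta=\sigma_3-C_0|y|,\qquad G=g^2+\phi,
\]
where $\sigma_3\in(0,\sigma_0)$ is arbitrary. Identity \eqref{id} can be written as
\be\label{id2}
\partial_t\en-2\operatorname{div}(v\nabla u)+\beta\en=-W-2puv+2gv,
\ee
where $W=W_1v^2+W_2|\nabla u|^2+W_0$ and
\[
W_1=2(\alpha+a)-\beta,\qquad W_2=-2a-\beta,\qquad W_0=-2a(\ell u^2+fu)-\beta(\ell u^2+2F+2\phi).
\]
By \eqref{f1} and \eqref{f3}, $|\ell u^2+fu|\le C(\ell u^2+2F+2\phi)$. Using also \eqref{f2}, we can fix $C_0$, \emph{independent of $\kappa$}, so that
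\be\label{W}
W_1\ge\sigma_0-\sigma_3,\qquad W_2\ge0,\qquad W_0\ge-C\phi .
\ee
The right side of \eqref{id2} is then at most $C(p^2u^2+G)$. Since $2|v||\nabla u|\le\en$, the flux through a backward light cone has a favorable sign. Thus, with $B_t=B(x_0,\varrho-t)$ and $\varrho\le\infty$,
\be\label{cone1}
\int_{B_t}\en(t)\le e^{-\int_s^t\beta}\int_{B_s}\en(s)+C\int_s^te^{-\int_r^t\beta}\int_{B_r}(p^2u^2+G)\,dx\,dr .
\ee
Using $\ell u^2\le\en$ before integrating, we get in the same way, with $\tilde\beta=\beta-Cp^2$,
\be\label{cone2}
\int_{B_t}\en(t)\le e^{-\int_s^t\tilde\beta}\int_{B_s}\en(s)+C\int_s^te^{-\int_r^t\tilde\beta}\int_{B_r}G\,dx\,dr .
\ee
These inequalities also hold for the linear system, with $f=0$ and $\phi=0$.

\begin{lem}\label{cpt}
Let $J=[s,t]$.

{\rm(i)} For every $\omega$ and every initial value in $X$ there is a solution on $J$.

{\rm(ii)} Let $\omega_j\to\omega$, and let $\xi_j$ be solutions on $J$ with $y=\omega_j$ and $\xi_j(s)$ bounded. Then a subsequence converges weakly in $X$, uniformly on $J$, to a solution $\xi$ with $y=\omega$. The same holds for a sequence of solutions with one fixed $y$.

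{\rm(iii)} In {\rm(ii)} let $y$ be fixed, and suppose that $u_j(r)\to u(r)$ in $L^2(\R^n)$ for each $r\in J$. Then $d(r)=\limsup\cale(\xi_j(r))-\cale(\xi(r))$ satisfies $d(t)\le e^{-\int_s^t\beta}d(s)$.
\end{lem}

\begin{proof}
In (ii), the $\xi_j$ are bounded in $X$ by \eqref{cone2} and equicontinuous in $L^2\times H^{-1}$ by \eqref{sys}. A subsequence therefore converges as stated, with $u_j\to u$ in $C(J;L^2_{loc})$. By \eqref{f1} and Vitali's theorem, $f(x,u_j)\to f(x,u)$ in $L^1_{loc}$, so $\xi$ is a solution.

Galerkin approximations exist by Carath\'eodory's theorem and satisfy \eqref{cone2} with $\varrho=\infty$. The same compactness argument applied to them proves (i).

For (iii), multiply \eqref{id2} by $e^{-\int_r^t\beta}$ and integrate over $J\times\R^n$. By Lemma \ref{reg}, this gives an equality both for $\xi_j$ and for $\xi$. The terms containing $(u_j,v_j)$ and $(g,v_j)$ converge. By \eqref{W}, weak lower semicontinuity and Fatou's lemma, the lower limit of the weighted integrals of $W$ for $\xi_j$ is at least that for $\xi$. Subtracting the two equalities proves the claim.
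\end{proof}

For $t\ge0$, $\tau\in\R$, $\omega\in\Omega$ and $\zeta\in X$, let $\Phi(t,\tau,\omega,\zeta)$ be the set of values $(u,u_t)(t)$ of all solutions of \eqref{eq} on $[0,t]$ along $\omega$, with force $g(\cdot+\tau)$ and initial value $\zeta$. Up to the isomorphism $(u,u_t)\mapsto(u,u_t+\delta u)$, this is the map of \cite{W}. Restriction and concatenation of solutions give
\[
\Phi(t+s,\tau,\omega,\cdot)=\Phi(t,\tau+s,\theta_s\omega,\cdot)\circ\Phi(s,\tau,\omega,\cdot).
\]
A set-valued map is called measurable if, for each open set, the points whose image meets that set form a Borel set.

\begin{lem}\label{coc}
The map $\Phi$ has nonempty closed values, is measurable in $(t,\omega,\zeta)$, and is upper semicontinuous in $\zeta$. For each closed ball $D\subset X$, the map $\omega\mapsto\Phi(t,\tau,\omega,D)$ is measurable.
\end{lem}

\begin{proof}
We use \cite[Theorem 2.3]{W}: a set-valued map $\Psi$ from a metric space to a separable Banach space is measurable if, whenever $x_j\to x$ and $z_j\in\Psi(x_j)$, a subsequence of $z_j$ converges weakly to a point of $\Psi(x)$. By Lemma \ref{cpt}(i) and (ii), both maps have this property, and the values of $\Phi$ are nonempty and closed.

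Let the initial values of a sequence of solutions converge in $X$. Integrate \eqref{cone2}, for cones ending in $B(x_0,1)$, over $|x_0|\ge K$. This shows that the energy outside a large ball is small, uniformly in the sequence and on $[0,t]$. So Lemma \ref{cpt}(iii) applies to a subsequence, with $d(0)=0$. By \eqref{defect} this subsequence converges strongly at time $t$ to a solution with the limiting initial value. This implies upper semicontinuity.
\end{proof}

The exponent $5$ cannot be exceeded in this phase space.

\begin{lem}\label{super}
Let $n=3$, and suppose that \eqref{f1}--\eqref{f3} hold with $\gamma>5$. There is $u_0\in H^1(\R^3)$ such that no solution on an interval $[0,t_0]$, $t_0>0$, has $u(0)=u_0$.
\end{lem}

\begin{proof}
Choose $\vartheta\in(0,1/2)$ with $(3/2-\vartheta)(\gamma+2)<(3\gamma-1)/2$; this is possible because $\gamma>5$. Let $u_0\in H^1$ equal $|x|^{-\vartheta}$ near $0$, and suppose that a solution exists. Then $\|u(t)-u_0\|\le Ct$. So for small $\varrho$ and $h=c\varrho^{3/2-\vartheta}\le\varrho$, with a small fixed $c$, we have $\|u(t)\|_{L^2(B(0,\varrho))}\ge h$ on $[0,h]$.

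Let $\chi$ be a cutoff equal to $1$ on $B(0,\varrho)$ and supported in $B(0,2\varrho)$, with $|\nabla\chi|\le C/\varrho$. Let $\psi\in C_c^\infty(0,h)$ satisfy $0\le\psi\le1$, $\psi=1$ on $[h/3,2h/3]$ and $\int|\psi'|\le2$. Let $u^k$ be the truncation of $u$ at $\pm k$. The function $\psi\chi u^k$ is bounded, compactly supported and in $H^1$ of space-time, so by mollification it may be used to test the equation for $v$. The bound on $u$ in $L^6$ gives $\|\chi u\|\le C\varrho$ and $\|u\nabla\chi\|\le C$. Hence $\iint\psi\chi f(x,u)u^k\le C\varrho$. Let $k\to\infty$, and use \eqref{f2}, \eqref{f3} and H\"older's inequality:
\[
h^{\gamma+2}\varrho^{-3(\gamma-1)/2}\le C\iint\psi\chi|u|^{\gamma+1}\le C\varrho .
\]
As $\varrho\to0$ this contradicts the choice of $\vartheta$.
\end{proof}

\section{Uniform estimates and asymptotic compactness}

Throughout this section $\eps<\eps_*$. Fix
\be\label{sigma}
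0<\sigma<\min\{\sigma_0,\ -2\Lambda(\lambda,\eps)\},
\ee
and choose $\sigma<\sigma_1<\sigma_2<\sigma_3$ below the same minimum. Let $y$ be the process \eqref{ou}, with $\kappa$ so large that $\E\beta=\sigma_3-C_0\E|y|>\sigma_2$. Let $S(t,s)$ be the solution operator on $X$ of \eqref{sys} with $f=g=0$. It is a Fourier multiplier, so it has the same norm on $L^2\times H^{-1}$ as on $X$.

\begin{lem}\label{linear}
Almost surely, $\sup_{t\ge0}e^{\sigma_2t}\|S(t,0)\|^2<\infty$.
\end{lem}

\begin{proof}
At wave vector $k$, the operator $S(t,0)$ acts by the fundamental matrix $\widetilde M_\nu(t)$ of \eqref{osc} in the variables $(q,\dot q-aq)$, where $\nu=\lambda+|k|^2$. The computation leading to \eqref{cone1} shows that $\hat\en=|\hat v|^2+(\ell+|k|^2)|\hat u|^2$ satisfies $\hat\en'\le-(\beta-Cp^2|k|^{-2})\hat\en$. Choose $k_1$ with $\E\beta-Ck_1^{-2}\E p^2>\sigma_2$. The ergodic theorem then gives the required bound for $|k|\ge k_1$.

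Let $\nu\in[\lambda,\lambda+k_1^2]$. By Lemma \ref{threshold} there is $t_\nu>0$ with $\E\log\|\widetilde M_\nu(t_\nu)\|<-\sigma_2t_\nu/2$. The logarithm is continuous in $\nu$ and dominated by $C\int_0^{t_\nu}(1+y^2)$. So this inequality persists when the norm is replaced by its supremum over a neighborhood of $\nu$. Submultiplicativity and the ergodic theorem give the required bound uniformly on that neighborhood. Finitely many neighborhoods cover $[\lambda,\lambda+k_1^2]$.
\end{proof}

\begin{lem}\label{block}
There exist $T\ge1$, numbers $\nu_0,R_1,R_2$ and random variables $\sA,\sD$ satisfying the hypotheses of Lemma \ref{rec} with $\rho>\sigma_1T$, and a random variable $\sB\ge1$ with integrable logarithm, for which the following holds. Let $g$ be arbitrary, and let a solution on $[0,T]$, a point $x_0$ and numbers $h,b$ satisfy
\[
\sup_{|x-x_0|\le T+2}\int_{B(x,1)}\en(0)\le h,\qquad \int_0^T\!\!\int_{B(x_0,T+2)}G\le b .
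\]
Then $E^+=\int_{B(x_0,1)}\en(T)$ satisfies
\be\label{step}
E^+\le\max\{\sD h,\sB b\},\qquad\text{and}\qquad E^+\le\max\{\sA h,\sB b\}\ \text{ if }h\notin[R_1,R_2].
\ee
\end{lem}

\begin{proof}
Let $T\ge1$ and $B_t=B(x_0,T+1-t)$. By a covering argument, $\int_{B(x_0,T+2)}\en(0)\le E:=C_nT^nh$. Put $\Gamma=\exp(C\int_0^T(1+y^4))$, with $C$ so large that $\Gamma$ bounds $\exp\int_0^T(|\beta|+|\tilde\beta|)$, $\int_0^Tp^2$, and $\|S(t,s)\|$ for $0\le s\le t\le T$. We write $K_T$ for quantities of the form $C(T)\Gamma^C$.

By \eqref{cone2},
\be\label{gen}
E^+\le\tfrac12\sD h+C\Gamma b,\qquad \sD:=2C_nT^ne^{-\int_0^T\tilde\beta}.
\ee
There is $\nu_0>0$, independent of $T$, such that $\tilde\beta\ge\sigma_3/2$ when $|y|\le\nu_0$. So for large $T$ we have $\sD\le1/2$ whenever $\sup_{[0,T]}|y|\le\nu_0$. Also $\E(\log\sD)^2\le CT^2$.

If $b>E$, then \eqref{gen} gives $E^+\le C\Gamma b$. Suppose now that $b\le E$. Then $\int_{B_t}\en(t)\le K_TE$ on $[0,T]$, and we estimate $u$ in two ways. First, by H\"older's inequality,
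\be\label{large}
\int_{B_t}u^2\le K_TE^{2/(\gamma+1)} .
\ee
Second, let $\chi$ be a cutoff equal to $1$ on $B_0$ and supported in $B(x_0,T+2)$, with $|\nabla\chi|\le2$. Finite speed of propagation for the linear system shows that, in $B_t$,
\[
\xi(t)=S(t,0)(\chi\xi(0))+\int_0^tS(t,r)\big(0,\,1_{B_r}(g-f(x,u))\big)\,dr .
\]
Since $H^1\subset L^{\gamma+1}$, we have $L^{(\gamma+1)/\gamma}\subset H^{-1}$. So by \eqref{f1},
\[
\|1_{B_r}(g-f(x,u))\|_{H^{-1}}\le C\Big(\int_{B_r}|u|^{\gamma+1}\Big)^{\gamma/(\gamma+1)}+C\Big(\int_{B_r}G\Big)^{1/2}.
\]
Estimating the Duhamel integral in $L^2\times H^{-1}$, we obtain
\be\label{small}
\int_{B_t}u^2\le C\|S(t,0)\|^2E+K_T\big(E^{2\gamma/(\gamma+1)}+b\big).
\ee
Insert \eqref{large} and \eqref{small} in \eqref{cone1}. With $\psi(E)=\min\{E^{2/(\gamma+1)},E^{2\gamma/(\gamma+1)}\}$, this gives
\be\label{ref}
E^+\le\Theta_TE+K_T(\psi(E)+b),
\ee
where
\[
\Theta_T=e^{-\int_0^T\beta}+C\int_0^Te^{-\int_t^T\beta}p^2\|S(t,0)\|^2\,dt .
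\]
Because $\gamma>1$, the ratio $\psi(E)/E$ tends to zero both as $E\to0$ and as $E\to\infty$.

By Lemma \ref{linear} and the ergodic theorem, $\Theta_T\le e^{-\sigma_2T+o(T)}$ almost surely. Put $\bar\sigma=(\sigma_1+\sigma_2)/2$ and
\[
\mathcal G=\{4C_nT^n\Theta_T\le e^{-\bar\sigma T},\ K_T\le K\}.
\]
This event depends only on $y|_{[0,T]}$. Its probability is as close to $1$ as we wish if first $T$ and then the constant $K$ are large. Define $\sA=e^{-\bar\sigma T}$ on $\mathcal G$ and $\sA=\sD$ elsewhere. Then
\[
\E\log\sA\le-\bar\sigma TP(\mathcal G)+CT(1-P(\mathcal G))^{1/2}<-\sigma_1T
\]
for suitable $T$ and $K$, which we now fix. Choose $R_1<R_2$ so that $4K\psi(C_nT^nh)\le e^{-\bar\sigma T}h$ for $h\notin[R_1,R_2]$. For such $h$, and on $\mathcal G$, inequality \eqref{ref} gives $E^+\le\frac12\sA h+Kb$. Together with \eqref{gen} and the case $b>E$, this proves \eqref{step} with $\sB=2K+C\Gamma$.
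\end{proof}

\begin{lem}\label{est}
There exist an invariant Borel set $\Omega_0$ of full measure and a constant $c_*$ with the following property. For $\omega\in\Omega_0$ and $\eta>0$ there is $C$ such that, for every force $g$, all $s\le t\le0$, every solution on $[s,t]$ and every $K\in\R$,
\be\label{mainest}
\int_{|x|\ge K+1}\en(t)\le Ce^{\eta|t|}\Big(e^{-\sigma_1(t-s)}\cale(\xi(s))+\int_s^te^{-\sigma_1(t-r)}\int_{|x|\ge K-c_*(1+t-r)}G\,dx\,dr\Big).
\ee
Moreover, on $\Omega_0$ we have $t^{-1}\int_{-t}^0\beta\to\E\beta$ and $\log(1+|y(-t)|)=o(t)$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $\Omega_1$ be a Borel set of full measure on which the last two assertions and the conclusion of Lemma \ref{rec} hold, and on which $\log\Gamma_k+\log\sB_k=o(|k|)$. Put
\[
\Omega_0=\{\omega:\theta_t\omega\in\Omega_1\text{ for almost every }t\}.
\]
This set is invariant, and by Fubini's theorem it is Borel and has full measure. The last two assertions are unaffected by shifts, so they hold on $\Omega_0$.

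Given $\omega\in\Omega_0$, choose $t_0\in[0,1]$ with $\theta_{t_0}\omega\in\Omega_1$. Put $t_k=t_0+kT$, and evaluate $\sA_k,\sB_k,\sD_k,\Gamma_k$ at $\theta_{t_0}\omega$. Suppose first that $s=t_j$ and $t=t_l$. Fix $x_0$, let $\varrho_k=(l-k)(T+2)$, and set
\[
h_k=\sup_{|x-x_0|\le\varrho_k}\int_{B(x,1)}\en(t_k),\qquad b_k=\int_{t_k}^{t_{k+1}}\!\!\int_{B(x_0,\varrho_k)}G .
\]
By Lemma \ref{block}, for each $k$ either $h_{k+1}\le\sB_kb_k$ or \eqref{hom} holds. Let $i$ be the largest index in $(j,l]$ with $h_i\le\sB_{i-1}b_{i-1}$, or let $i=j$ if there is none. Lemma \ref{rec} applies to $h_i,\dots,h_l$. Fix $\hat\sigma$ with $\sigma_1<\hat\sigma<\rho/T$. Since $|i|=|l|+(l-i)$, and since the $\eta$ in that lemma is arbitrary, we obtain
\be\label{local}
\begin{split}
\int_{B(x_0,1)}\en(t)\le Ce^{\eta|t|}\Big(&e^{-\hat\sigma(t-s)}\int_{B(x_0,c_*(1+t-s))}\en(s)\\
&+\int_s^te^{-\hat\sigma(t-r)}\int_{B(x_0,c_*(1+t-r))}G\,dx\,dr\Big).
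\end{split}
\ee
For general $s$ and $t$, apply \eqref{cone2} on the at most two incomplete intervals of the grid. This enlarges the balls by a bounded amount and costs factors $C\Gamma_k$, which are subexponential in $|s|$ and $|t|$. These are absorbed in the same way, so \eqref{local} remains true.

Finally, integrate \eqref{local} over $|x_0|\ge K$. The volumes of the balls contribute factors $C(1+t-s)^n$ and $C(1+t-r)^n$, which are absorbed by lowering $\hat\sigma$ to $\sigma_1$.
\end{proof}

From now on we restrict $\omega$ to $\Omega_0$. As in \cite{W}, we assume that
\be\label{g}
\int_{-\infty}^0e^{\sigma's}\|g(s)\|^2\,ds<\infty,\qquad \sigma'=\frac{\sigma}{2\gamma+2},
\ee
and let $\cald$ consist of all families $D=\{D(\tau,\omega)\}$ of nonempty bounded subsets of $X$ such that, for all $\tau$ and $\omega$,
\[
e^{-\sigma t}\|D(\tau-t,\theta_{-t}\omega)\|^{\gamma+1}\to0\qquad(t\to\infty).
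\]

Fix $\tau$, $\omega$ and $D\in\cald$. Let $\mathcal S_t$ be the set of solutions on $[-t,0]$ along $\omega$, with force $g(\cdot+\tau)$ and $(u,u_t)(-t)\in D(\tau-t,\theta_{-t}\omega)$. Their values $(u,u_t)(0)$ make up $\Phi(t,\tau-t,\theta_{-t}\omega,D(\tau-t,\theta_{-t}\omega))$. Since $\sigma<\sigma_1$, we have $e^{-\sigma_1t}\sup_{\mathcal S_t}\cale(\xi(-t))\to0$. By \eqref{g} and \eqref{mainest} with $K=-1$ and $\eta=\sigma'/4$,
\be\label{bound}
\limsup_{t\to\infty}\ \sup_{\mathcal S_t}\cale(\xi(-h))\le C(\tau,\omega)e^{5\sigma'h/4}\qquad(h\ge0),
\ee
where the constant is independent of $D$ and $h$. By \eqref{mainest} and dominated convergence, we also have
\be\label{tail}
\lim_{K\to\infty}\ \limsup_{t\to\infty}\ \sup_{\mathcal S_t}\int_{|x|\ge K}\en(-h)=0\qquad(h\ge0).
\ee

\begin{lem}\label{ac}
If $t_j\to\infty$ and $\xi_j\in\mathcal S_{t_j}$, then $\xi_j(0)$ has a convergent subsequence in $X$. Thus $\Phi$ is $\cald$-pullback asymptotically compact.
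\end{lem}

\begin{proof}
By \eqref{bound}, Lemma \ref{cpt}(ii) and a diagonal argument, a subsequence converges weakly at every time to a solution $\xi$ on $(-\infty,0]$. By \eqref{tail} and Rellich's theorem, $u_j(r)\to u(r)$ in $L^2(\R^n)$ for each $r\le0$. Lemma \ref{cpt}(iii) and \eqref{bound} give
\[
d(0)\le Ce^{-\int_{-h}^0\beta}e^{5\sigma'h/4}\qquad\text{for all }h\ge0 .
\]
The right side tends to zero as $h\to\infty$, since $\E\beta>\sigma>5\sigma'/4$. The claim follows from \eqref{defect}.
\end{proof}

\section{Random attractors and the critical intensity}

A \emph{$\cald$-pullback attractor} is a family $\cala\in\cald$ of compact sets with three properties. It is measurable in $\omega$ with respect to $\mathcal F$. It satisfies $\Phi(t,\tau,\omega,\cala(\tau,\omega))=\cala(\tau+t,\theta_t\omega)$. Finally, for every $D\in\cald$,
\[
\operatorname{dist}\big(\Phi(t,\tau-t,\theta_{-t}\omega,D(\tau-t,\theta_{-t}\omega)),\ \cala(\tau,\omega)\big)\to0\qquad(t\to\infty),
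\]
where $\operatorname{dist}$ is the Hausdorff semidistance.

\begin{lem}\label{abs}
Let $\eps<\eps_*$, and assume \eqref{sigma} and \eqref{g}. Then $\Phi$ has a $\cald$-pullback absorbing family $\calk\in\cald$ of closed balls, and
\be\label{rad}
\|\calk(\tau-h,\theta_{-h}\omega)\|\le C(\tau,\omega)e^{3\sigma'h/4}\qquad(h\ge0).
\ee
\end{lem}

\begin{proof}
Let $\calk(\tau,\omega)$ be the closed ball about $0$ of radius
\[
1+\sup_{D\in\cald}\ \limsup_{t\to\infty}\big\|\Phi(t,\tau-t,\theta_{-t}\omega,D(\tau-t,\theta_{-t}\omega))\big\| .
\]
This family absorbs every member of $\cald$ by definition. Since $u_t=v+au$ and $a$ grows subexponentially, \eqref{bound} gives \eqref{rad}. In turn, \eqref{rad} implies $\calk\in\cald$.
\end{proof}

The next lemma holds for every $\eps>0$ and every $g\in L^2_{loc}(\R,L^2)$.

\begin{lem}\label{lower}
Let $D_1$ be the closed unit ball of $X$ and let $Z\subset X$ be nonempty and compact. For all $t\ge0$, $\tau\in\R$ and $\omega\in\Omega$,
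\[
\operatorname{dist}\big(\Phi(t,\tau,\omega,D_1),Z\big)\ge\tfrac12\|M_\lambda(t,\omega)\| .
\]
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty(\R^n)$ with $\|\psi\|=1$, and put $\psi_j=j^{-n/2}\psi(\cdot/j)$. Then $\psi_j$ and $|\psi_j|$ tend weakly to zero in $L^2$. Also $\|\nabla\psi_j\|$, $\|\Delta\psi_j\|$ and $\|\psi_j\|_{L^{\gamma+1}}$ tend to zero, the last because $\gamma>1$. Define $\Pi_j:X\to\R^2$ by $\Pi_j(u,z)=((u,\psi_j),(z,\psi_j))$. These maps have norm at most $1$ and tend to zero uniformly on $Z$.

Let $q\in\R^2$ have length $1/2$. For large $j$ we have $q\psi_j\in D_1$; let $u_j$ be a solution with this initial value. By \eqref{cone2} these solutions are bounded in $X$ on $[0,t]$. The function $(u_j,\psi_j)$ solves \eqref{osc} with $\nu=\lambda$, initial value $q$ and the additional force
\[
(u_j,\Delta\psi_j)+(g(\cdot+\tau),\psi_j)-(f(x,u_j),\psi_j).
\]
This force tends to zero in $L^1(0,t)$, because
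\[
|(f(x,u_j),\psi_j)|\le c_1\|u_j\|_{L^{\gamma+1}}^\gamma\|\psi_j\|_{L^{\gamma+1}}+(\phi_1,|\psi_j|).
\]
Hence $\Pi_j(u_j,\partial_tu_j)(t)\to M_\lambda(t,\omega)q$. The distance in the statement is therefore at least $|M_\lambda(t,\omega)q|$, and we maximize over $q$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $1\le n\le3$, and let $f$ be continuous and satisfy \eqref{f1}--\eqref{f3} with $\gamma>1$. If $n=3$, assume that either $\gamma<5$, or $\gamma=5$ and \eqref{f4} holds. Let $\eps_*$ be the positive root of \eqref{star}.

{\rm(i)} Let $0<\eps<\eps_*$, and suppose that $\sigma$ and $g$ satisfy \eqref{sigma} and \eqref{g}. Then, over an invariant Borel set of full measure, $\Phi$ has a unique $\cald$-pullback attractor $\cala$ in $H^1(\R^n)\times L^2(\R^n)$. If $g$ is periodic in time, then $\cala$ is periodic in $\tau$ with the same period.

{\rm(ii)} Let $\eps\ge\eps_*$ and let $g\in L^2_{loc}(\R,L^2)$ be arbitrary. Then for almost every $\omega$ and every $\tau$, no compact set attracts $\Phi(t,\tau-t,\theta_{-t}\omega,D_1)$ as $t\to\infty$. In particular, there is no pullback attractor. If $\eps>\eps_*$, then almost surely
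\[
\liminf_{t\to\infty}\frac1t\log\|\Phi(t,\tau-t,\theta_{-t}\omega,D_1)\|\ge\Lambda(\lambda,\eps)>0 .
\]
\end{thm}

\begin{proof}
(i) We use the following criterion \cite[Lemma 2.9]{W}; see also \cite{CGSV}. Let $\cald$ be closed under taking nonempty subfamilies by inclusion. Suppose that a multivalued cocycle with nonempty closed values is upper semicontinuous in the initial value, is $\cald$-pullback asymptotically compact, and has a closed absorbing family $\calk\in\cald$. Then the pullback limit set $\cala\subset\calk$ of $\calk$ belongs to $\cald$, is compact and invariant, and attracts every member of $\cald$. These hypotheses hold by Lemmas \ref{coc}, \ref{ac} and \ref{abs}.

To prove measurability, fix $\tau$. Let $D^k$ be the closed ball about $0$ of radius $e^{\sigma'k}$, and put $Z_k(\omega)=\Phi(k,\tau-k,\theta_{-k}\omega,D^k)$. By \eqref{rad} and invariance, $\cala(\tau,\omega)\subset Z_k(\omega)$ for large $k$. The balls of radius $e^{\sigma'|\tau'-\tau|}$, indexed by $\tau'$, form a member of $\cald$, so $\operatorname{dist}(Z_k(\omega),\cala(\tau,\omega))\to0$. Hence, for each $\zeta\in X$,
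\[
\operatorname{dist}(\zeta,\cala(\tau,\omega))=\lim_{k\to\infty}\operatorname{dist}(\zeta,Z_k(\omega)).
\]
The right side is measurable in $\omega$ by Lemma \ref{coc}. As $X$ is separable, $\cala(\tau,\cdot)$ is measurable.

Two attractors are invariant and attract each other, so they coincide. If $g$ has period $T$, then $\cala(\cdot+T,\cdot)$ is also an attractor and therefore equals $\cala$.

(ii) By Lemma \ref{lower}, attraction to a compact set at $(\tau,\omega)$ implies that $\omega$ belongs to
\[
\Omega'=\{\omega:\|M_\lambda(k,\theta_{-k}\omega)\|\to0\text{ as }k\to\infty\text{ through the integers}\}.
\]
The matrices are invertible, so $\Omega'$ is invariant under $\theta_1$ and has probability $0$ or $1$. We now use \cite[Lemma 3.4]{BP}: if $(A_k)$ is a stationary ergodic sequence of matrices with $\E\log^+\|A_0\|<\infty$, and $\|A_0A_{-1}\cdots A_{-k}\|\to0$ almost surely, then its top Lyapunov exponent is strictly negative. Take $A_k=M_\lambda(1,\theta_{k-1}\omega)$. Since $\Lambda(\lambda,\eps)\ge0$ by Lemma \ref{threshold}, we conclude that $P(\Omega')=0$.

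Finally, $t^{-1}\log\|M_\lambda(t,\theta_{-t}\omega)\|\to\Lambda(\lambda,\eps)$ almost surely by the subadditive ergodic theorem. The last assertion follows from Lemma \ref{lower} with $Z=\{0\}$.
\end{proof}

For $\gamma>1$, Theorem \ref{main} contains the result of \cite{W}, up to a null set, with the same collection $\cald$ and the same condition on $g$. Indeed, the rate $\sigma$ chosen there is at most $\sigma_0/4$, while Lemma \ref{threshold} and $\ell>0$ give
\[
\lim_{\eps\to0}\big(-2\Lambda(\lambda,\eps)\big)=\alpha-\sqrt{(\alpha^2-4\lambda)_+}\ge2\min\{\delta,\alpha-\delta\}\ge\sigma_0 .
\]
The value $\gamma=1$, which is allowed in \cite{W}, has to be excluded here: the choice $f=\mu u$ simply changes $\lambda$, so the threshold then depends on $f$. For $\gamma>1$, the only case with a well-defined energy on $X$ that we leave open is $n=3$, $\gamma=5$ without \eqref{f4}. That condition is used only in Lemma \ref{noblow}, so the theorem extends to every quintic $f$ for which the conclusion of that lemma holds.

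\end{document}
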